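# ISOGENY CLASSES OF SMALL DIMENSION WHOSE POLARIZATIONS HAVE DEGREE DIVISIBLE BY A GIVEN INTEGER

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper we construct, over any fixed number field and for every prime $\ell$, absolutely simple abelian varieties of dimension at most $(\log \ell)^{2+o(1)}$ such that every polarization in the isogeny class has degree divisible by $\ell$. More generally, for every integer $N>1$ and every $d\ge c(\log N)^{2+\varepsilon}$ we obtain a $d$-dimensional isogeny class all of whose polarizations have degree divisible by $N^2$. Here $c$ depends only on the field and on $\varepsilon$ (Theorem 7.1). Over $k(t)$, with $k$ algebraically closed and $N$ prime to the characteristic, we find the exact range: such an isogeny class exists if and only if $d\ge 2\max_\ell v_\ell(N)$ (Theorem 7.2).

The first isogeny classes of this kind are due to Silverberg and Zarhin [12]. Let $r=(p-1)/2$ for odd $p$, and $r=1$ for $p=2$. For $\ell\nmid p(p-1)$ and $d\ge r(\ell-1)$, they found supersingular examples over $\bar{\mathbf F}_p(t)$ which remain examples over $\bar{\mathbf F}_p((t))$. Howe [6] then gave examples of dimension $\ell-1$, for odd $\ell$, over many fields, including all number fields. In [13], Silverberg and Zarhin treated arbitrary $N$ over number fields. All three papers twist a power of an elliptic curve by a group of order divisible by $\ell$, and all need dimension at least $\ell-1$. We know of no earlier bound of order less than $\ell$ that holds for all $\ell$ over a fixed number field. For particular abelian surfaces over $\mathbf Q$ that are not isogenous to Jacobians, see Booker and Sutherland [2, §5].

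Thus in large dimension $d$ over $\mathbf Q$, the range $\ell\le d+1$ is replaced by $\ell\le\exp(d^{1/2-\varepsilon})$. Some restriction on $\ell$ is expected, since Rémond [10] showed that Coleman's conjecture on endomorphism rings bounds the least degree of a polarization in terms of the dimension and the degree of the number field. We do not know whether our exponent $2$ can be lowered.

In the original setting of [12], we replace $d\ge r(\ell-1)$ by $d\ge 4r$, and we allow every prime $\ell\ne p$ (Theorem 7.3). The results of §6 show that a bound valid for all $\ell$ cannot be less than $r$, and that no such bound exists if one insists on supersingular varieties.

Our examples over number fields come from curves $C$ on a surface $Y\times Y$, where $Y$ has an automorphism of order $m=(\log\ell)^{1+o(1)}$. The complement of $\mathrm{Jac}(Y)^2$ in $\mathrm{Jac}(C)$ has a polarization whose kernel is governed by an element of $\mathbf Z[\zeta_m]$. This element can be made divisible exactly once by a prime above $\ell$ while the genus of $C$ stays near $m^2$. The monodromy of a Lefschetz pencil then shows that no isogeny removes $\ell$ (§4). Over $k(t)$ we twist by a finite group, as in [12], but $\ell$ enters through the discriminant of a CM field (§5). In both cases we use Howe's idea [6] of counting composition factors modulo $2$.

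## 2. Definitions and notation

Suppose $F$ is a field with separable closure $F^s$, and let $G_F=\mathrm{Gal}(F^s/F)$. The letter $\ell$ always denotes a prime different from $\mathrm{char}(F)$. For an abelian variety $A$ over $F$, we write $\bar A=A\times_FF^s$, $A^t$ for the dual, and $T_\ell(A)\subset V_\ell(A)$ for the Tate modules.

An invertible sheaf $\mathcal L$ on $\bar A$ gives a homomorphism $\phi_{\mathcal L}:\bar A\to\bar A^t$ of degree $\chi(\mathcal L)^2$ and an alternating form $E^{\mathcal L}$ on $T_\ell(A)$. If $\phi_{\mathcal L}$ is an isogeny, then the $\ell$-primary part of its kernel is $T_\ell(A)^*/T_\ell(A)$, where $*$ denotes the dual lattice for $E^{\mathcal L}$ (see [7, §§16, 20]).

**Definition 2.1.** We say $A$ *forces* $N$ over $F$ if $N$ divides $\chi(\mathcal L)$ whenever $B$ is $F$-isogenous to $A$ and $\mathcal L$ is an invertible sheaf on $\bar B$ with $\phi_{\mathcal L}$ defined over $F$. In that case every $F$-polarization on such a $B$ has degree divisible by $N^2$.

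Only sheaves for which $\phi_{\mathcal L}$ is an isogeny matter, since otherwise $\chi(\mathcal L)=0$.

If $M$ is a simple $\mathbf F_\ell[G_F]$-module, let $[Q:M]$ be its multiplicity as a composition factor of a finite $G_F$-module $Q$. Let $M^\vee=\mathrm{Hom}(M,\boldsymbol\mu_\ell)$. We call $M$ *self-dual* if $M\cong M^\vee$.

**Definition 2.2.** Suppose $F$ is a number field and $m>1$ is odd. An *admissible cover* of degree $m$ is a smooth projective geometrically connected curve $Y$ over $F$, with an $F$-morphism $Y\to\mathbf P^1$, such that:

(a) $\bar Y\to\mathbf P^1$ is cyclic of degree $m$, with a chosen generator $\sigma$ of its group;

(b) the number $w$ of geometric branch points is odd;

(c) there is a nontrivial character $\eta:G_F\to\{\pm1\}$ with $\tau\sigma\tau^{-1}=\sigma^{\eta(\tau)}$ for all $\tau\in G_F$.

**Remark 2.3.** A rank one local system on $\mathbf P^1$ minus $w$ points, with nontrivial monodromy at each of them, has first cohomology of dimension $w-2$. So each primitive $m$-th root of unity is an eigenvalue of $\sigma$ on $V_\ell(\mathrm{Jac}(Y))$ with the odd multiplicity $w-2$. Together with the Riemann–Hurwitz formula, this shows that the genus $q$ of $Y$ satisfies $\varphi(m)/2\le q\le mw$.

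## 3. Lemmas

Our dimension estimate uses the following two theorems.

**Theorem 3.1** (Adleman–Pomerance–Rumely [1, Theorem 3]). *There is an absolute constant $c_0$ such that for all large $y$ there is a positive integer $f\le(\log y)^{c_0\log\log\log y}$ for which the product of the primes $p$ with $(p-1)\mid f$ exceeds $y$.*

**Theorem 3.2** (Regev–Stephens-Davidowitz [8, Theorem 1.2]). *Suppose $\Lambda\subset\mathbf R^n$ is a lattice, and every nonzero sublattice has covolume at least $1$ in its real span. Let $t=10(\log n+2)$. Then $\sum_{y\in\Lambda}e^{-\pi t^2|y|^2}\le 3/2$.*

The next proof combines Theorem 3.2 with the usual Fourier smoothing argument and the semistability of cyclotomic ideal lattices (compare [16, §2]).

**Lemma 3.3.** *Suppose $m>1$ is odd, $\zeta$ is a primitive $m$-th root of unity, $n=\varphi(m)$, and $\kappa=\prod_{p\mid m}p^{1/(p-1)}$. Suppose $\mathfrak a$ is an ideal of $\mathcal O=\mathbf Z[\zeta]$ whose norm is prime to $m$ and at most $2^n$. Then every class in $\mathcal O/\mathfrak a$ contains an element $\sum_{k\in\mathbf Z/m}b_k\zeta^k$ with $b_k\in\mathbf Z$ and*
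$$|b_k|\le\beta_m:=\lceil200\kappa(\log n+2)^2\rceil .$$

*Proof.* Give $\mathfrak a^{-1}$ the Euclidean structure $|y|^2=(4\kappa/m)\mathrm{Tr}(y\bar y)$. The discriminant of $\mathcal O$ has absolute value $(m/\kappa)^n$, so $\mathfrak a^{-1}$ has covolume $2^n/\mathrm N\mathfrak a\ge1$. Among the nonzero sublattices that minimize $(\text{covolume})^{1/\text{rank}}$, one contains all the others [3, §1]. It is stable under the isometry $\zeta$, so it has rank $n$, and hence has covolume at least $1$. Thus Theorem 3.2 applies to $\mathfrak a^{-1}$.

Let $\mathfrak d$ be the different of $\mathcal O$, which divides $m$. The characters of $\mathcal O/\mathfrak a$ are $z\mapsto e^{2\pi i\mathrm{Tr}(xz)}$, for $x\in\mathfrak a^{-1}\mathfrak d^{-1}/\mathfrak d^{-1}$. For each $x$, let $u_k\in(-\frac12,\frac12]$ be congruent to $\mathrm{Tr}(x\zeta^k)$ modulo $\mathbf Z$, and put $y(x)=\sum_k u_k\zeta^{-k}$.

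Since $\sum_k\mathrm{Tr}(x\zeta^k)\zeta^{-k}=mx$, we have $y(x)\in mx+\mathcal O\subseteq\mathfrak a^{-1}$. Multiplication by $m$ is injective on $\mathfrak a^{-1}\mathfrak d^{-1}/\mathfrak d^{-1}$, so $x\mapsto y(x)$ is injective, and $y(0)=0$. Parseval's identity on $\mathbf Z/m$ gives
$$\sum_k u_k^2\ge \frac1m\mathrm{Tr}\big(y(x)\overline{y(x)}\big)=\frac{|y(x)|^2}{4\kappa}.$$

Choose the $b_k$ independently, each as half the sum of $2\beta_m$ independent uniform signs. The expected value of the character $x$ at $\sum b_k\zeta^k$ is
$$\prod_k\cos^{2\beta_m}(\pi u_k)\le e^{-\pi^2\beta_m\sum u_k^2}\le e^{-\pi t^2|y(x)|^2}.$$
By Theorem 3.2, these nonnegative numbers have sum at most $1/2$ over $x\ne0$. By Fourier inversion, every class occurs with probability at least $1/(2\mathrm N\mathfrak a)$. □

The following is the parity argument of [6, §2].

**Lemma 3.4.** *Suppose $A=A_0\times\dots\times A_n$, with $\mathrm{Hom}_F(A_i,A_j)=0$ for $i\ne j$. Suppose $B$ is $F$-isogenous to $A$, and $\phi_{\mathcal L}:B\to B^t$ is an isogeny defined over $F$. Then there are $F$-isogenies $\phi_i=\phi_{\mathcal L_i}:A_i\to A_i^t$ with the following property. If $M$ is a self-dual simple $\mathbf F_\ell[G_F]$-module that occurs in no $A_j[\ell]$ with $j\ne i$, then*
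$$[\ker\phi_{\mathcal L}:M]\equiv[\ker\phi_i:M]\pmod 2 .$$

*Proof.* Let $u:A\to B$ be an $F$-isogeny, and let $\mathcal L_i$ be the restriction of $u^*\mathcal L$ to $\bar A_i$. Then $u^t\phi_{\mathcal L}u=\prod\phi_i$. The kernels of $u$ and $u^t$ are Cartier dual, so they contain $M$ equally often. Finally, $M$ does not occur in $\ker\phi_j$ for $j\neq i$. □

**Lemma 3.5.** *Suppose $F$ is a number field, and $m$ is odd and squarefree. Suppose $m$ has a prime factor $p_0\equiv3\pmod4$ with $\sqrt{-p_0}\notin F$. Then there is an admissible cover of degree $m$ over $F$ with $w\le3\sum_{p\mid m}(p-1)$.*

*Proof.* Let $\eta$ be the character of $F(\sqrt{-p_0})/F$. Let $G$ be $\mathbf Z/m$ with $G_F$ acting through $\eta$, and let $G(-1)=\mathrm{Hom}(\boldsymbol\mu_m,G)$. For $p\mid m$, let $O_p$ be the $G_F$-orbit of an element of order $p$ in $G(-1)$.

If $\omega$ is the cyclotomic character modulo $p_0$, then $\eta$ is the Legendre symbol of $\omega$. Since $-1$ is not a square modulo $p_0$, the character $\eta\omega^{-1}$ takes values in the squares of $\mathbf F_{p_0}^\times$, a group of odd order. Therefore $\#O_{p_0}$ is odd.

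Using primitive elements of number fields and their translates, embed three copies of $O_{p_0}$ and two copies of every other $O_p$ in $\mathbf A^1(F^s)$, disjointly and $G_F$-equivariantly. The union $\Sigma$ has odd cardinality, at most $3\sum(p-1)$. Define $e:\Sigma\to G(-1)$ by $x\mapsto x,\ x,\ -2x$ on the three copies of $O_{p_0}$, and by $x\mapsto x,\ -x$ on the two copies of $O_p$. Then $e$ is equivariant. Its values are nonzero, generate $G(-1)$, and have sum zero.

By Kummer theory, there is a $G$-cover of $\mathbf P^1$ over $F^s$, unique up to isomorphism, with branch locus $\Sigma$ and local monodromy $e$. It is connected, and is isomorphic to its Galois conjugates compatibly with the action of $G_F$ on $G$. Once a point above $\infty$ is marked, it has no nontrivial automorphisms. Hence it descends to $F$. □

**Lemma 3.6.** *Suppose $Y_1,\dots,Y_n$ are admissible covers over a number field $F$, $A_0$ is an abelian variety over $F$, and $N\geq1$. After replacing the $Y_i$ by twists which are again admissible covers, there exist $s_1,\dots,s_n\in G_F$ such that $s_i$ acts as $\sigma_i$ on $\mathrm{Jac}(Y_i)[N]$, and acts trivially on $A_0[N]$ and on $\mathrm{Jac}(Y_j)[N]$ for $j\ne i$.*

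*Proof.* Let $L/F$ be a finite Galois extension over which the $\sigma_i$ and all these $N$-torsion points are defined. By Hilbert's irreducibility theorem, some unramified fibre of $\prod Y_i\to(\mathbf P^1)^n$ over an $F$-point is irreducible over $L$. This fibre is a torsor under $\prod\langle\sigma_i\rangle$. It gives a cocycle $(\xi_i):G_F\to\prod\langle\sigma_i\rangle$ whose restriction to $G_L$ is a surjective homomorphism.

Twist $Y_i$ by $\xi_i$. Since $\langle\sigma_i\rangle$ is commutative and acts over $\mathbf P^1$, the twist is admissible. An element $\tau\in G_L$ now acts on $\mathrm{Jac}(Y_i)[N]$ as $\xi_i(\tau)$, so the $s_i$ can be found in $G_L$. □

## 4. Curves on $Y\times Y$

In this section $F\subset\mathbf C$ is a number field, and $Y$ is an admissible cover of degree $m$ and genus $q\ge2$. Let $J=\mathrm{Jac}(Y)$ and $S=Y\times Y$. Suppose we are given integers $\beta$, $a$, $b$ and $c_k$ ($k\in\mathbf Z/m$) with
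$$c_k=c_{-k},\qquad \sum_k c_k=0,\qquad |c_k|\le\beta,\tag{1}$$
$$m\mid a,\qquad m\mid b,\qquad a,b\ge a_0:=2q+1+\beta(m+2q).\tag{2}$$
Let $Y_\infty$ be the fibre of $Y$ over $\infty$, a divisor of degree $m$, and let $\Delta_k\subset\bar S$ be the graph of $\sigma^k$. Put
$$H=\frac am(Y_\infty\times Y)+\frac bm(Y\times Y_\infty)+\sum_kc_k\Delta_k .$$
Since $c_k=c_{-k}$, the divisor $H$ is defined over $F$. So are the endomorphisms
$$\psi=\sum_k c_k\sigma^k\in\mathrm{End}(J),\qquad h=\begin{pmatrix}b&\psi\\ \psi&a\end{pmatrix}\in\mathrm{End}(J^2).$$

**Proposition 4.1.** *The divisor $H$ is very ample. Suppose $C\in|H|$ is a smooth curve over $F$, and $P$ is the kernel of the map $\mathrm{Jac}(C)\to J^2$ induced by the two projections. Then $P$ is an abelian variety, and*
$$2q<\dim P\le(a+b)^2.$$
*The polarization $\lambda$ induced on $P$ by the theta divisor satisfies $\ker\lambda\cong\ker h$ as $G_F$-modules.*

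*Proof.* Let $F_1,F_2$ be the numerical classes of $\{\mathrm{pt}\}\times Y$ and $Y\times\{\mathrm{pt}\}$, and let $\Phi=F_1+F_2$. Then $\Phi$ is ample, and
$$\Phi^2=2,\quad K_S\equiv(2q-2)\Phi,\quad\Phi\cdot\Delta_k=2,\quad\Delta_k^2=2-2q.$$
Also $\sum\Delta_k\equiv m\Phi$, since this divisor is the pullback of the diagonal of $\mathbf P^1\times\mathbf P^1$.

The effective class $\Theta=\sum(c_k+\beta)\Delta_k+2\beta q\Phi$ satisfies $\Theta\cdot\Delta_k\ge2\beta(2-2q)+4\beta q\ge0$ for all $k$, so it is nef. We have
$$R:=H-K_S\equiv3\Phi+\Theta+(a-a_0)F_1+(b-a_0)F_2 .$$
Thus $R^2\ge18$, and $R$ has degree at least $3$ on every curve. By Reider's theorem [9], if $R$ is nef, $R^2\ge10$, and $K_S+R$ is not very ample, then $R$ has degree at most $2$ on some curve. Hence $H$ is very ample.

We have $\Phi\cdot H=a+b>4q$, and $0<H^2\le(a+b)^2/2$ by the Hodge index theorem. So the genus $g=1+H^2/2+(q-1)(a+b)$ of $C$ satisfies $4q<g\le(a+b)^2$.

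By the Lefschetz hyperplane theorem, $H_1(C,\mathbf Z)\to H_1(S,\mathbf Z)=H_1(J^2,\mathbf Z)$ is surjective. Therefore $P$ is connected of dimension $g-2q$, and the dual map $\iota:J^2\to\mathrm{Jac}(C)$ is an embedding. The polarization $\lambda$ is the map $P\to\mathrm{Jac}(C)/\iota(J^2)=P^t$. Its kernel is $P\cap\iota(J^2)\cong\ker(\iota^t\iota)$.

The diagonal entries of $\iota^t\iota$ are the degrees $b$ and $a$ of the projections $C\to Y$. The other two entries are the endomorphisms defined by the correspondence $H$ and its transpose, and both equal $\psi$. So $\iota^t\iota=h$. □

Let $\zeta$ be a primitive $m$-th root of unity, and write $\psi(\zeta)=\sum c_k\zeta^k$.

**Proposition 4.2.** *Suppose $\ell\nmid m$, suppose $\mathfrak l$ is a prime of $\mathbf Z[\zeta]$ above $\ell$, and suppose $v_{\mathfrak l}(ab-\psi(\zeta)^2)=1$. Suppose $s\in G_F$ acts on $J[\ell]$ as $\sigma$. Then $J[\ell]$ has a self-dual composition factor $M$ such that $[\ker h:M]$ is odd, $\#M\ge\ell^2$, and $s$ acts nontrivially on $M$.*

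*Proof.* Let $z$ be the reduction of $\zeta$ modulo $\mathfrak l$. For a composition factor $M$ of $J[\ell]$, let $\nu(M)$ be the multiplicity of $z$ as an eigenvalue of $s$ on $M$.

If $\eta(\tau)=-1$, then $\tau s\tau^{-1}$ and $s^{-1}$ agree on $J[\ell]$, hence on $M$. So $z^{-1}$ also has multiplicity $\nu(M)$. Since $\sigma$ preserves the Weil pairing, $s$ acts trivially on $\boldsymbol\mu_\ell$. Therefore $\nu(M^\vee)=\nu(M)$. (Note that $M^\vee$ also occurs in $J[\ell]$.)

Let $Q$ be the $\ell$-primary part of $\ker h$. Each $Q[\ell^j]/Q[\ell^{j-1}]$ embeds in $J[\ell]^2$, compatibly with $G_F$ and $\sigma$, so $s$ acts on it as $\sigma$. Let $\mathcal O_{\mathfrak l}$ be the completion of $\mathbf Z[\zeta]$ at $\mathfrak l$; it is unramified over $\mathbf Z_\ell$. Since $\ell\nmid m$, tensoring with $\mathcal O_{\mathfrak l}$ and taking the $\zeta$-eigenspace of $\sigma$ is an exact functor. Hence $\sum_M[Q:M]\nu(M)$ is the length of this eigenspace for $Q\cong T_\ell(J)^2/hT_\ell(J)^2$. By Remark 2.3,
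$$\sum_M[Q:M]\,\nu(M)=(w-2)\,v_{\mathfrak l}(ab-\psi(\zeta)^2),$$
which is odd.

By Proposition 4.1, $\ker h$ is isomorphic to the kernel of a polarization, so $[Q:M]=[Q:M^\vee]$. The modules with $M\not\cong M^\vee$ therefore contribute an even number to the sum. Thus $[Q:M]\nu(M)$ is odd for some self-dual $M$. On this $M$, the element $s$ has the distinct eigenvalues $z$ and $z^{-1}$. □

**Proposition 4.3.** *Suppose $(Y_i,H_i)$ are as above for $1\le i\le n$, with Jacobians $J_i$. Suppose $A_0$ is an abelian variety over $F$, and $N>1$. Then there are smooth curves $C_i\in|H_i|$ over $F$, giving $(P_i,\lambda_i)$ as in Proposition 4.1, and subgroups $\Pi_i\subseteq G_F$, such that for all primes $\ell\mid N$:*

(a) *$\Pi_i$ acts trivially on $T_\ell(A_0)$, on every $T_\ell(J_j)$, and on $T_\ell(P_j)$ for $j\ne i$;*

(b) *$W_{i,\ell}:=P_i[\ell]/(P_i[\ell]\cap\ker\lambda_i)$ is a self-dual $G_F$-module of order at least $\ell^2$, and is simple as a $\Pi_i$-module;*

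(c) *$\mathrm{End}(\bar P_i)=\mathbf Z$, and there are no nonzero $F$-homomorphisms between $P_i$ and $A_0$, or between $P_i$ and $P_j$ for $j\ne i$.*

*Proof.* Choose a Lefschetz pencil in $|H_i|$ defined over $F$. Let $U_i\subseteq\mathbf A^1$ be the open set over which its members are smooth, and let $U=\prod U_i$. The arithmetic fundamental group of $U$ acts on the product, over $\ell\mid N$, of the Tate modules of $A_0$ and of the $n$ relative Jacobians.

The image is a compact subgroup of a finite product of groups $\mathrm{GL}_{*}(\mathbf Z_\ell)$, so its Frattini subgroup is open. By Hilbert's irreducibility theorem, there is a point $(t_i)\in U(F)$ at which $G_F$ has the same image [11, §10.6]. Let $C_i$ be the member over $t_i$. Let $\Pi_i$ be the inverse image in $G_F$ of the image of $\pi_1(U_i(\mathbf C),t_i)$. Then (a) holds, because $A_0$, the subvarieties $J_j^2$, and the Jacobians with $j\ne i$ are constant along $U_i$.

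We use the following facts of Lefschetz theory [15, §§2.3, 3.2]. The lattice
$$H_1(P_i,\mathbf Z)=\ker\big(H_1(C_i,\mathbf Z)\to H_1(Y_i\times Y_i,\mathbf Z)\big)$$
is spanned by the vanishing cycles $\delta$. Up to sign these form one orbit under monodromy. The monodromy group is generated by the transvections $x\mapsto x\pm\langle x,\delta\rangle\delta$.

The radical of the pairing on $P_i[\ell]$ is $P_i[\ell]\cap\ker\lambda_i$, which embeds in $J_i[\ell]^2$. Since $\dim P_i>2\dim J_i$, the quotient $W_{i,\ell}$ is a nonzero symplectic space. In particular it is self-dual, of order at least $\ell^2$. Any nonzero $x\in W_{i,\ell}$ has $\langle x,\delta\rangle\ne0$ for some $\delta$. The $\Pi_i$-module generated by $x$ then contains $\delta$, hence all vanishing cycles. This proves (b).

The same argument shows that $V_\ell(P_i)$ is an absolutely simple $\Pi_i$-module. With (a), this gives the second part of (c). An endomorphism of $\bar P_i$ is defined over a finite extension of $F$, so it commutes with a positive power of each transvection. It then commutes with the transvections themselves, and so is a scalar. □

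## 5. Quaternionic twists

In this section $k$ is an algebraically closed field.

**Lemma 5.1.** *Suppose $\mathrm{char}(k)=p>0$, $K$ is a CM field with no proper CM subfield, and $p\mathcal O_K=\mathfrak P\bar{\mathfrak P}$ with distinct primes $\mathfrak P,\bar{\mathfrak P}$. Then there is an ordinary abelian variety $Z$ over $k$ with $\mathrm{End}^0(Z)=K$ and $2\dim Z=[K:\mathbf Q]$.*

*Proof.* Write $\mathfrak P^j=(\varpi)$ with $j>0$, and let $\pi=p^j\varpi/\bar\varpi$. Then $\pi$ is a Weil $p^{2j}$-number, and $(\pi)=\mathfrak P^{2j}$. No positive power of $\pi$ is real, so each generates $K$. Its slopes are $0$ and $1$, so all local invariants vanish. By Honda–Tate theory [14], the corresponding abelian variety has the required dimension, and has endomorphism algebra $K$ over every finite extension. □

Now suppose $K=K^+(\sqrt{-\alpha})$ is a CM field with maximal real subfield $K^+$, and $Z$ is an abelian variety over $k$ with $\mathrm{End}^0(Z)=K$ and $2\dim Z=[K:\mathbf Q]$. Suppose $D$ is a definite quaternion algebra over $\mathbf Q$ that is split by $K$, and $\Gamma\subset\mathrm{GL}_r(D)$ is a finite group that spans $\mathrm M_r(D)$.

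Since $\mathrm M_r(D)\otimes K=\mathrm M_{2r}(K)$, the group $\Gamma$ acts on an abelian variety $X$ isogenous to $Z^{2r}$. Given a field $F\supseteq k$ and a continuous surjection $\rho:G_F\to\Gamma$, let $X_\rho$ be the twist of $X$ by $\rho$. Then $G_F$ acts on $T_\ell(X_\rho)=T_\ell(X)$ through $\rho$. The algebra $\mathrm{End}^0_F(X_\rho)$ is the centralizer of $\Gamma$, which is $K$.

**Proposition 5.2.** *Let $\mathcal R$ be the $\mathbf Z_\ell$-span of $\Gamma$ in $\mathrm M_r(D)\otimes\mathbf Q_\ell$. Suppose either:*

(a) *$\mathcal R=\mathrm{End}(\Lambda)$ for a free $\mathbf Z_\ell$-module $\Lambda$ of rank $2r$ with a perfect alternating $\Gamma$-invariant form, and $v_\ell(\mathrm N_{K^+/\mathbf Q}\alpha)$ is odd; or*

(b) *$r=1$, $K^+=\mathbf Q$, $\ell$ is ramified in $D$ and inert in $K$, and $\mathcal R$ is the maximal order.*

*Then all composition factors of $X_\rho[\ell]$ are isomorphic to one self-dual simple module $M$ of order $\ell^{2r}$. For every $F$-isogeny $\phi_{\mathcal L}:X_\rho\to X_\rho^t$, the multiplicity $[\ker\phi_{\mathcal L}:M]$ is odd.*

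*Proof.* In both cases $\mathcal R$ has a single simple module $M$, of order $\ell^{2r}$. It is self-dual because $X_\rho$ is isogenous to its dual. Let $T=T_\ell(X)$, $E=E^{\mathcal L}$ and $K_\ell=K\otimes\mathbf Q_\ell$. The form $E$ is $\Gamma$-invariant. Since $\phi_{\mathcal L}$ is a polarization composed with an element of the commutative field $K$, we have
$$E(zx,y)=E(x,\bar zy)\qquad(z\in K_\ell).\tag{3}$$

In case (a), write $T=\Lambda\otimes U$, with $\Gamma$ acting trivially on $U$. Then $E$ is the tensor product of the given form on $\Lambda$ and a symmetric form $f$ on $U$. Hence $[T^*/T:M]=v_\ell(\det f)$. The $K_\ell$-module $U\otimes\mathbf Q_\ell$ is free of rank one. By (3) and symmetry, $f(x,y)=\mathrm{Tr}_{K_\ell/\mathbf Q_\ell}(cx\bar y)$ for some $c\in K^+_\ell$. The decomposition $K_\ell=K_\ell^+\oplus K^+_\ell\sqrt{-\alpha}$ is orthogonal, with forms $2\mathrm{Tr}(cxy)$ and $2\mathrm{Tr}(c\alpha xy)$ on $K_\ell^+$. So $\det f$ equals $\mathrm N_{K^+/\mathbf Q}\alpha$ up to a square, and has odd valuation.

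In case (b), identify $T$ with the left $\mathcal R$-module $\mathcal R$. Then $K_\ell$ acts by right multiplication through an embedding in $D_\ell=D\otimes\mathbf Q_\ell$. For $\gamma\in\Gamma$ we have $\gamma^{-1}=\bar\gamma$, so invariance gives $E(x,y)=E(\bar yx,1)=\mathrm{Trd}(\bar yxc)$ for some $c\in D_\ell^\times$. By (3), $c$ commutes with $K_\ell$, so $c\in K_\ell$. Since $K_\ell$ is unramified, $c$ is $\ell^j$ times a unit. If $\mathfrak m$ is the maximal ideal of $\mathcal R$, then $\mathfrak m^2=\ell\mathcal R$ and the inverse different is $\mathfrak m^{-1}$. Therefore $T^*=\mathfrak m^{-1-2j}$, and $[T^*/T:M]=2j+1$. □

## 6. Sharpness

Suppose $E$ is the form on $V_\ell(A)$ attached to an $F$-polarization. Suppose $T$ is a $G_F$-stable lattice on which $\ell^jE$ is integral, for some $j\in\mathbf Z$. Then $(T,\ell^jE)$ comes from an $F$-polarization on an abelian variety $F$-isogenous to $A$ (see [7, §23]). So if $A$ forces $\ell^e$, the index of $T$ in its dual lattice is at least $\ell^{2e}$. The first proof below uses the lattice construction from [12, Theorem 5.1].

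**Proposition 6.1.** *Suppose $F$ is any field. If a $d$-dimensional abelian variety forces $\ell^e$ over $F$, then $d\ge2e$.*

*Proof.* Let $T$ be maximal among the stable lattices on which $E$ is integral. The form $E$ is integral on $T+(\ell^{-1}T\cap\ell T^*)$, so $\ell^{-1}T\cap\ell T^*\subseteq T$. It follows that $\ell T^*\subseteq T$. Let $\ell^u=\#(T^*/T)$. Then $\ell E$ is integral on $T^*$, and for this form the dual lattice $\ell^{-1}T$ contains $T^*$ with index $\ell^{2d-u}$. Thus $u\ge2e$ and $2d-u\ge2e$. □

**Proposition 6.2.** *Let $F=\bar{\mathbf F}_p((t))$.*

(a) *If $d<(p-1)/2$, then infinitely many primes are forced by no $d$-dimensional abelian variety over $F$.*

(b) *A $d$-dimensional supersingular abelian variety over $F$ forces no prime $\ell\ne p$ with $\ell>d+1$.*

*Proof.* (a) The elements of $G_F$ act on $V_\ell(A)$ quasi-unipotently, with characteristic polynomials in $\mathbf Z[x]$ [4, §§3–4]. Since $p-1>2d$, wild inertia acts trivially, so the image of $G_F$ is procyclic. Suppose $\ell\equiv1\pmod n$ for all $n$ with $\varphi(n)\le2d$. Then all composition factors of $A[\ell]$ have order $\ell$. Take $T$ as in the preceding proof. If $T^*\ne T$, there is a stable lattice $T+\mathbf Z_\ell x\subseteq T^*$ with $x\notin T$. Since $E$ is alternating, it is integral on this lattice, contradicting maximality. So $T^*=T$.

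(b) The image of $G_F$ is a finite inertia group. By [12, Theorem 4.3], when $\ell>d+1$ some stable lattice $T$ carries a perfect invariant alternating form. Since $A$ is supersingular, $\mathrm{NS}(\bar A)^{G_F}\otimes\mathbf Q_\ell$ is the space of all invariant alternating forms. By weak approximation, the positive rational multiples of $F$-polarizations are dense in this space. One of them is therefore perfect on $T$. □

## 7. Polarizations in isogeny classes

**Theorem 7.1.** *Suppose $F$ is a number field and $\varepsilon>0$. There is a constant $c=c(F,\varepsilon)$ such that:*

(a) *every prime $\ell$ is forced over $F$ by an abelian variety $A$ with $\mathrm{End}(\bar A)=\mathbf Z$ and $\dim A\le c(\log\ell)^{2+\varepsilon}$;*

(b) *for all integers $N>1$ and $d\ge c(\log N)^{2+\varepsilon}$, some $d$-dimensional abelian variety forces $N$ over $F$.*

*Proof.* We first attach a cover and a divisor to each prime $\ell$. Fix two primes $p\equiv3\pmod4$ with $\sqrt{-p}\notin F$, and let $p_0$ be one of them that differs from $\ell$. Let $x=\max(\log\ell,x_0)$, where $x_0$ is sufficiently large in terms of $F$ and $\varepsilon$. Below, $o(1)$ refers to $x\to\infty$ with $F$ fixed.

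Apply Theorem 3.1 with $y=x^4$, and multiply the resulting integer by $p_0-1$. This gives an integer $f=x^{o(1)}$. Let $\mathcal P$ be the set of odd primes $p\ne\ell$ with $(p-1)\mid f$. Then $p_0\in\mathcal P$, and
$$\prod_{p\in\mathcal P}(p-1)\ge\prod_{p\in\mathcal P}\sqrt p\ge\frac{x^2}{\sqrt{2(f+1)}}\ge6fx .$$
Starting from $p_0$ and adjoining primes of $\mathcal P$ one at a time, we obtain a squarefree $m$ with
$$6fx\le\varphi(m)\le6f^2x .$$
The prime factors of $m$ are at most $f+1$. So $m\le(f+1)\varphi(m)$, and $\prod_{p\mid m}p^{1/(p-1)}=O(f)$ by Mertens' theorem. Hence $m=x^{1+o(1)}$, and $\beta:=4\beta_m=x^{o(1)}$ in the notation of Lemma 3.3.

Lemma 3.5 gives an admissible cover $Y$ of degree $m$ with $w\le3f^2$. By Remark 2.3, its genus satisfies $2\le q\le x^{1+o(1)}$. With $a_0$ as in (2), let $a$ be a multiple of $m$ that is prime to $\ell$ and satisfies $a_0\le a\le a_0+2m$. Then $a\le x^{1+o(1)}$. Let $\mathfrak l$ be a prime of $\mathbf Z[\zeta]$ above $\ell$.

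If $\ell=2$, let $b=2a$ and let all $c_k$ be $0$.

If $\ell$ is odd, let $b=a$ and $\mathfrak a=(\mathfrak l\bar{\mathfrak l})^2$. Since $\ell^f\equiv1\pmod m$, we have $\mathrm N\mathfrak a\le\ell^{4f}\le2^{6fx}\le2^{\varphi(m)}$. The element $2(1-\zeta)$ is a unit modulo $\mathfrak a$. So Lemma 3.3 gives integers $b_k$ with $|b_k|\le\beta_m$ and
$$2(1-\zeta)\sum b_k\zeta^k\equiv a-\ell\pmod{\mathfrak a}.$$
Put $c_k=b_k-b_{k-1}+b_{-k}-b_{-k-1}$. Then $\psi(\zeta)$ is the sum of $(1-\zeta)\sum b_k\zeta^k$ and its complex conjugate. Since $\bar{\mathfrak a}=\mathfrak a$, we get $\psi(\zeta)\equiv a-\ell\pmod{\mathfrak a}$. Thus $a-\psi(\zeta)\equiv\ell\pmod{\mathfrak l^2}$, while $a+\psi(\zeta)\equiv2a\not\equiv0\pmod{\mathfrak l}$.

In both cases (1) and (2) hold, and for a suitable $c=c(F,\varepsilon)$ we have
$$v_{\mathfrak l}(ab-\psi(\zeta)^2)=1,\qquad(a+b)^2\le x^{2+\varepsilon}\le c(\log\ell)^{2+\varepsilon}.\tag{4}$$

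Now write $N=\ell_1\cdots\ell_n$ as a product of primes, with repetitions allowed. Carry out this construction for each $\ell_i$. The dimension $d_i$ of the abelian variety in Proposition 4.1 is unchanged by twisting the cover, and is independent of the curve $C$. By (4),
$$\sum d_i\le c\sum(\log\ell_i)^{2+\varepsilon}\le c(\log N)^{2+\varepsilon}.$$
For (b), let $A_0$ be any abelian variety over $F$ of dimension $d-\sum d_i$. For (a), let $N=\ell$ and $A_0=0$. Twist the covers $Y_i$ as in Lemma 3.6, form the divisors $H_i$, and choose $P_i$ as in Proposition 4.3. It remains to show that
$$A=A_0\times P_1\times\dots\times P_n$$
forces $N$.

Let $M_i$ be the composition factor of $J_i[\ell_i]$ given by Proposition 4.2 with $s=s_i$, and let $W_i=W_{i,\ell_i}$. We claim that neither occurs in $A_0[\ell_i]$, nor in $P_j[\ell_i]$ for $j\ne i$.

For $W_i$ this holds because $\Pi_i$ acts nontrivially on $W_i$ and trivially on those modules. For $M_i$, the action of $s_i$ shows that it does not occur in $A_0[\ell_i]$ or in $J_j[\ell_i]$. Every composition factor of $P_j[\ell_i]$ other than $W_{j,\ell_i}$ occurs in $J_j[\ell_i]$. Finally, $M_i\not\cong W_{j,\ell_i}$, since $\Pi_j$ acts trivially on $M_i$. This proves the claim. The action of $\Pi_i$ also shows that
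$$[\ker\lambda_i:W_i]=0,\qquad[P_i[\ell_i]:W_i]=1.$$

Suppose $B$ is $F$-isogenous to $A$, and $\phi_{\mathcal L}:B\to B^t$ is an $F$-isogeny. Let $\phi_i$ be as in Lemma 3.4. Since $\mathrm{End}(P_i)=\mathbf Z$, we have $\phi_i=u_i\lambda_i$ with $u_i\in\mathbf Q^\times$. Therefore, for $M\in\{M_i,W_i\}$,
$$[\ker\phi_{\mathcal L}:M]\equiv[\ker\lambda_i:M]+v_{\ell_i}(u_i)\,[P_i[\ell_i]:M]\pmod2 .$$
If $v_{\ell_i}(u_i)$ is even, then $M_i$ occurs in $\ker\phi_{\mathcal L}$. If it is odd, then $W_i$ does. By the claim, the factors obtained for different $i$ are not isomorphic. The $i$-th has order divisible by $\ell_i^2$. Hence $N^2$ divides $\deg\phi_{\mathcal L}=\chi(\mathcal L)^2$. □

**Theorem 7.2.** *Suppose $k$ is an algebraically closed field, and $N>1$ is an integer not divisible by $\mathrm{char}(k)$. Let $e=\max_\ell v_\ell(N)$. Then some $d$-dimensional abelian variety forces $N$ over $k(t)$ if and only if $d\ge2e$.*

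*Proof.* The condition is necessary by Proposition 6.1. Suppose it holds.

Choose $\ell_0\in\{2,3\}$ different from $\mathrm{char}(k)$. Let $D$ be the quaternion algebra over $\mathbf Q$ ramified at $\ell_0$ and $\infty$. It has a maximal order that is spanned over $\mathbf Z$ by its finite unit group $\Gamma$. For $\ell_0=2$ this is the Hurwitz order. For $\ell_0=3$ it is $\mathbf Z[\zeta_3]\oplus\mathbf Z[\zeta_3]j$, where $j^2=-1$ and $j\zeta_3=\zeta_3^{-1}j$.

By weak approximation there is an imaginary quadratic field $K=\mathbf Q(\sqrt{-\alpha})$ such that:

- $\ell_0$ is inert in $K$;
- $v_\ell(\alpha)=1$ for every prime $\ell\mid N$ other than $\ell_0$;
- $\mathrm{char}(k)$, if positive, splits in $K$.

Then $K$ splits $D$. There is an elliptic curve $Z$ over $k$ with $\mathrm{End}^0(Z)=K$, by Lemma 5.1 or by classical complex multiplication. We obtain an abelian surface $X$ as in §5, with $r=1$. Case (b) of Proposition 5.2 applies at $\ell_0$. Case (a) applies at every other prime $\ell\mid N$, since there $\Gamma\subset\mathrm{SL}_2(\mathbf Z_\ell)$ spans $\mathrm M_2(\mathbf Z_\ell)$.

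Every finite group is a Galois group over $k(t)$ (see [5] for positive characteristic). Choose a surjection $(\rho_1,\dots,\rho_e):G_{k(t)}\to\Gamma^e$. Let $A_0$ be a constant abelian variety of dimension $d-2e$, and let $A=A_0\times X_{\rho_1}\times\dots\times X_{\rho_e}$.

Fix $\ell\mid N$. The simple modules of order $\ell^2$ attached to the $X_{\rho_i}$ are nontrivial and factor through different factors of $\Gamma^e$. So they are pairwise non-isomorphic, and none occurs in $A_0[\ell]$. In particular, there are no nonzero homomorphisms over $k(t)$ between distinct factors of $A$. By Lemma 3.4 and Proposition 5.2, all $e$ modules occur in the kernel of every isogeny $\phi_{\mathcal L}$ as in Definition 2.1. Thus $\ell^e$ divides $\chi(\mathcal L)$. □

**Theorem 7.3.** *Suppose $p$ is a prime, and $N>1$ is squarefree and prime to $p$. Put $r=\max(1,(p-1)/2)$. For every $d\ge4r$ there is a $d$-dimensional ordinary abelian variety over $\bar{\mathbf F}_p(t)$ that forces $N^r$ over $\bar{\mathbf F}_p((t))$.*

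*Proof.* Let $k=\bar{\mathbf F}_p$, let $E$ be a supersingular elliptic curve over $k$, and let $D=\mathrm{End}^0(E)$. We take for $\Gamma$ the group $N_p$ of [12]. By Lemma 3.14 and the proof of Theorem 7.1 of that paper, $\Gamma$ is the Galois group of an extension of $k(t)$ totally ramified at $t=0$, and $\Gamma$ acts faithfully on $E^r$, preserving a principal polarization. For $p=2$ it is the quaternion group of order $8$. For odd $p$ it has a normal subgroup of order $p$ whose generators have the $p$-th cyclotomic polynomial as characteristic polynomial on $E^r$, and are all conjugate in $\Gamma$.

For every $\ell\ne p$, the $\Gamma$-module $E^r[\ell]$ is absolutely simple. Indeed, for odd $p$ it is over $\bar{\mathbf F}_\ell$ a sum of $p-1$ distinct characters of the normal subgroup, and $\Gamma$ permutes these transitively. For $p=2$ it is a faithful two-dimensional representation of a nonabelian group of order prime to $\ell$. By Burnside's theorem and Nakayama's lemma, $\Gamma$ spans $\mathrm{End}(T_\ell(E^r))$ over $\mathbf Z_\ell$. In particular, it spans $\mathrm M_r(D)$ over $\mathbf Q$.

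Choose a real quadratic field $K^+$ in which $p$ is inert and every prime $\ell\mid N$ splits. Choose a totally positive $\alpha\in K^+$ such that $-\alpha$ is a square in $K^+\otimes\mathbf Q_p$, and $\alpha$ has valuations $1$ and $0$ at the two primes above each $\ell\mid N$. Let $K=K^+(\sqrt{-\alpha})$.

Since $\mathrm N_{K^+/\mathbf Q}\alpha$ is not a square, $K$ contains no imaginary quadratic field. Lemma 5.1 therefore gives an ordinary abelian surface $Z$ with $\mathrm{End}^0(Z)=K$. Both completions of $K$ above $p$ have degree $2$, so $K$ splits $D$. We obtain $X$ of dimension $4r$ as in §5.

Let $\rho:G_{k(t)}\to\Gamma$ correspond to the totally ramified extension. Its restriction to $G_{k((t))}$ is still surjective. Let $A=A_0\times X_\rho$, where $A_0$ is constant and ordinary of dimension $d-4r$. For each $\ell\mid N$, Proposition 5.2(a) applies over $k((t))$, and the resulting module of order $\ell^{2r}$ does not occur in $A_0[\ell]$. By Lemma 3.4, $A$ forces $\ell^r$ over $k((t))$. □
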